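\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\alg}{\textsc{alg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Online Packet-Routing in Grids:\\ A Logarithmic Competitive Ratio in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online throughput maximization in $d$-dimensional uni-directional grids with $n$ nodes, buffers of size $B$ and links of capacity $c$. For small $B$ and $c$, the best known competitive ratios were $O(\log^{d+4}n)$ with deadlines and $O(\log^d n)$ without them.

We obtain the ratio $O(\log n)$ for every fixed $d$, provided that $B$ and $c$ are within a factor $\log n$ of each other. Without deadlines, the algorithm is deterministic and non-preemptive for $B,c\ge2$. With deadlines, it is deterministic for $B\ge 2$ and $c\ge d+3$, and randomized down to $B=c=1$.

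We also prove a lower bound of $\Omega(\log n)$, for $B=c$, against randomized preemptive algorithms that fix the approximate route of a packet when they accept it.
\end{abstract}

\section{Introduction}
A network with finite buffers cannot deliver all the traffic offered to it. It must decide, without knowing future demand, which packets to keep and how to route them. The competitive network throughput model~\cite{AKOR} evaluates these decisions by comparing the number of delivered packets with the offline optimum.

If all capacities are at least logarithmic, then online path packing gives a logarithmic competitive ratio. For small capacities, the known algorithms for grids lose an additional logarithmic factor for each dimension. We show that this loss is unnecessary.

\subsection{Previous Work}
\paragraph{Online Algorithms for Lines.}
Randomized algorithms with ratios $O(\log^3n)$, $O(\log^2n)$ and $O(\log n)$ appear in~\cite{AKK}, \cite{AZ} and~\cite{EM}, respectively. Even, Medina and Patt-Shamir~\cite{EMP} achieved $O(\log n)$ deterministically for $5\le B,c\le O(\log n)$. These results do not handle deadlines.

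\paragraph{Online Algorithms for Grids.}
Even and Medina~\cite{EM} gave a deterministic $O(\log^{d+4}n)$-competitive algorithm that handles deadlines, for $B,c\in[3,\log n]$. They also obtained $O(\log^{d+2}n)$ for $B=0$ and $c\geq3$, and $O(\log n)$ when both $B$ and $c$ are $\Omega(\log n)$ and $B/c=n^{O(1)}$. A footnote in~\cite{EM} announces a randomized ratio of $(O(\log n))^d$. The best bound for small capacities that we know of is $O(\log^dn)$, without deadlines~\cite{EMP}. See Table~\ref{tab}.

\paragraph{Other Related Results.}
Offline approximation algorithms for lines appear in~\cite{RR,EMR}. Kleinberg and Tardos~\cite{KT} studied disjoint paths in undirected grids and related graphs.

\begin{table}[h]\centering
\begin{tabular}{|l|l|c|c|l|}\hline
Reference & Ratio & Deadlines & Deterministic & Capacities\\\hline\hline
\cite{EM} & $O(\log^{d+4}n)$ & yes & yes & $3\le B,c\le\log n$\\
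\cite{EMP} & $O(\log^{d}n)$ & no & yes & $2^{d+1}<B,c\le O(\log n)$\\\hline
Theorem~\ref{main}(i) & $O(\log n)$ & no & yes & $B,c\ge2$\\
Theorem~\ref{main}(ii) & $O(\log n)$ & yes & yes & $B\ge2$, $c\ge d+3$\\
Theorem~\ref{main}(ii) & $O(\log^{1+\varepsilon}n)$ & yes & yes & $B\ge2$, $c\ge3$\\
Theorem~\ref{main}(iii) & $O(\log n)$ & yes & no & $B,c\ge1$\\\hline
\end{tabular}
\caption{Centralized algorithms for grids of fixed dimension $d$. The new bounds assume $1/\log n\le B/c\le\log n$.}\label{tab}
\end{table}

\subsection{Our Results}
\begin{theorem}\label{main}
Fix $d\ge1$ and $\varepsilon>0$, and let $1/\log n\le B/c\le\log n$. Packet routing in $d$-dimensional uni-directional grids admits the following online algorithms.
\begin{enumerate}[(i)]
\item Without deadlines and with $B,c\ge2$: a deterministic non-preemptive $O(\log n)$-competitive algorithm.
\item With deadlines and $B\ge2$: a deterministic algorithm that is $O(\log n)$-competitive if $c\ge d+3$, and $O(\log^{1+\varepsilon}n)$-competitive if $c\ge3$.
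\item With deadlines and $B,c\ge1$: a randomized $O(\log n)$-competitive algorithm.
\end{enumerate}
Parts (ii) and (iii) also hold for $B=0$, under the same conditions on $c$.
\end{theorem}

Call an algorithm \emph{$\Delta$-committed} if, upon accepting a packet, it names a space-time trajectory for it, and the packet stays within $\Delta$ nodes of this trajectory until it is delivered or dropped. For $B=c$, the sketch-path algorithms of~\cite{EM,EMP} are $O(\log n)$-committed, and so is the algorithm of Theorem~\ref{main}(i). Our ratio is optimal in this class.

\begin{theorem}\label{lower}
Fix $d\geq1$, and let $B=c$ and $1\le\Delta\le n^{1/(2d)}$. Every $\Delta$-committed algorithm has competitive ratio $\Omega(\log n)$, even if it is randomized and preemptive and there are no deadlines.
\end{theorem}

We do not prove this lower bound for algorithms that may re-route freely.

\subsection{Techniques}
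\paragraph{Path Packing.}
As in~\cite{AZ,RR,EM}, we work in a tiled space-time grid. Admission uses the exponential prices of~\cite{AAP}, analyzed as in~\cite{BN}. We price three kinds of resources simultaneously, so that their losses add rather than multiply. A similar additive combination of admission tests is used in~\cite{KT,EMP}.

\paragraph{Highways.}
A tile of side $\log n$ can be traversed by about $\log^dn$ paths, but the detailed routing of~\cite{EM} passes only $O(\log n)$ of them. We instead reserve \emph{bundles} of $O(\log n)$ parallel lines. Along a route with many bends, only one coordinate at a time is left to detailed routing, and the packet cancels this deviation at the next bend. Hence the bundles are known upon admission, and they can be filled to a constant fraction of their capacity.

\paragraph{Rounding the Optimum.}
We round each optimal path to a randomly shifted lattice. Only constantly many lattices are needed, so the load on the bundles grows by a constant factor. The endpoints are joined to the rounded path through waypoints at doubling distances, as in oblivious routing on meshes~\cite{BMX}.

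\paragraph{Narrow Requests.}
A deadline may confine a packet to a tube too narrow for a bundle. Such packets are handled preemptively by the earliest-end rule for interval packing~\cite{GLL}, which is also used in~\cite{EM}.

\subsection{Organization}
Sections~\ref{s:def} and~\ref{s:red} define the problem and reduce it to routing in a coarse grid. Sections~\ref{s:alg} and~\ref{s:ana} present and analyze the main algorithm. Section~\ref{s:dead} adds deadlines, Section~\ref{s:rand} gives the randomized algorithm, and Section~\ref{s:low} proves the lower bound.

\section{Problem Definition}\label{s:def}
The network has node set $[n_1]\times\dots\times[n_d]$, where $n=\prod_jn_j\ge2$. Each link increases one coordinate by one. A request specifies a source, a different destination reachable from it, an arrival time, and a feasible deadline, which may be infinite. The request is revealed at its arrival time.

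We use the node model of~\cite{EM}. In each step, a node considers its new packets, the packets just received, and those in its buffer. Packets destined to the node are delivered. Each other packet is forwarded, stored or dropped. A link forwards at most $c$ packets per step, and a buffer stores at most $B$.

Let $\alg$ and $\opt$ be the numbers of packets delivered on time by the algorithm and by an optimal schedule. The competitive ratio is the supremum of $\opt/E(\alg)$ over finite inputs fixed in advance. Algorithms are centralized, and we do not consider their running time. An algorithm is \emph{non-preemptive} if it drops packets only upon arrival.

The case $B=0$ reduces to the case $B=c$: tighten every deadline so that no waiting is possible. We therefore assume $B\ge1$.

\section{Reduction of Packet-Routing to Path Packing}\label{s:red}
\subsection{Space-Time Transformation}
Let $D=d+1$. A packet at node $(v_1,\dots,v_d)$ at time $t$ is represented by the vertex $v\in\mathbb Z^D$ with $v_D=t-\sum_{j\le d}v_j$. Thus time equals the \emph{level} $|v|=\sum_jv_j$. A \emph{$j$-edge} goes from $v$ to $v+e_j$. Its capacity is $c_j=c$ in the \emph{spatial} directions $j\le d$, and $c_D=B$. A \emph{$j$-line} is a maximal path of $j$-edges.

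A request becomes a pair $a\le b$, where $b_D$ may be infinite. It asks for a path from $a$ to a vertex that agrees with $b$ spatially and has last coordinate at most $b_D$.

\paragraph{Parameters.}
We fix large constants $m$, $Q$, $K_0$, in this order. Here $m\ge\max\{30d^2,5d/\varepsilon\}$, and $Q=4Dq$ for an integer $q\ge d$. Hidden constants may depend on $d$, $m$, $Q$ and $K_0$. Set
\[
K=\max\{K_0,\lceil(\log n)^{1/m}\rceil\},\quad T=K^m,\quad G=K^2T,\quad L=T^{3D},\quad A=\max\{1,K^{4d}T/c\}.
\]
Then $\log n\le T=O(\log n)$. Let $c_{\min}=\min\{B,c\}$ and $w_j=\lceil c_j/c_{\min}\rceil\le T$.

A \emph{track} is a share of $u_j=\max\{1,\lfloor c_j/(d+3)\rfloor\}$ units of capacity in every $j$-edge. Direction $j$ has room for $\min\{c_j,d+3\}$ tracks. Let $u=\min_ju_j$.

\subsection{The Coarse Grid}
Partition the vertices into \emph{cells}, the aligned cubes of side $Q$. The cells form the \emph{coarse grid}, in which $v$ belongs to cell $\lfloor v/Q\rfloor$. At any moment, the levels of the occupied cells differ by less than $D$.

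For a request $(a,b)$, put $\hat a=\lfloor a/Q\rfloor$ and $\hat b_j=\max\{\hat a_j,\lfloor b_j/Q\rfloor-1\}$. Its \emph{range} in direction $j$ is $\rho_j=\hat b_j-\hat a_j$. A \emph{route} is a coarse path from $\hat a$ to a cell that agrees with $\hat b$ spatially and has last coordinate at most $\hat b_D$. The \emph{extent} $\ell_j$ of a path is its number of $j$-edges.

A request is \emph{tiny} if $\rho_j<D$ for all $j\le d$. Otherwise, its \emph{axis} $x$ is the first spatial direction of largest range. The other $d$ directions are \emph{lateral}. A request that is not tiny is \emph{flat} if all its lateral ranges are zero.

A packet follows a route by visiting its cells, moving only in the directions of the route. The first straight segment is traversed along a line through $a$; this is the \emph{first leg}. Upon entering the last cell, the packet walks to its destination along $O(1)$ spatial edges; this is the \emph{last leg}. By the definition of $\hat b$, the packet never exceeds $b$ in any coordinate, so it arrives on time.

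For the remaining segments, we say that the packet is \emph{on} a coarse line from the moment it enters the first cell of the segment until it leaves the last one. The \emph{color} of a line in the original grid is the sum of its fixed coordinates modulo $Q$.

\begin{lemma}\label{real}
Suppose that each packet knows its next coarse edge when it enters a cell, and that at most $qu_j$ packets are on any coarse $j$-line at any moment. Then everything between the first and last legs can be routed online on one track, using only lines of colors $1,\dots,q$.
\end{lemma}
\begin{proof}
Suppose that a packet enters a cell in direction $i$ and must leave it in direction $j\ne i$. It takes a color in $\{1,\dots,q\}$ that is held by fewer than $u_j$ packets currently on this coarse $j$-line. By continuing in direction $i$ inside the cell, it meets $j$-lines of all colors. It turns onto the line of its color, and holds the color throughout the segment. Thus no line carries more than $u_j$ packets at once.
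\end{proof}

\subsection{Reference Routes}
The \emph{load} that a family of random paths puts on an edge, or on any other resource, is the expected number of paths that use it. The next lemma adapts the path-length bound of~\cite{AZ}.

\begin{lemma}\label{ref}
Each non-tiny request served by $\opt$ can be given a random \emph{reference route} such that:
\begin{enumerate}[(a)]
\item the load on every coarse $j$-edge is $O(c_j)$;
\item $\ell_D\le2Tn^d$ or $\ell_D\le L$, and the latter holds whenever all spatial extents are at most $T^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Map every vertex $v$ of the optimal path to the cell $\min\{\lfloor v/Q\rfloor,\hat b\}$, coordinatewise. Each resulting $j$-edge comes from an original $j$-edge at distance $O(Q)$, so (a) holds.

Let $\lambda=T^3$ if all spatial extents are at most $T^3$, and $\lambda=n$ otherwise. Partition the values of coordinate $D$ into windows of length $T\lambda^d$. If $\ell_D\ge2T\lambda^d$, choose a uniformly random value in the first window that the route enters by an edge. When the route reaches this value, let it proceed to its destination without waiting. This gives (b), since $2T^{3d+1}\le L$.

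A spatial edge receives new load only from routes that enter its window within distance $\lambda$. There are $O(B\lambda^d)$ such routes, and each contributes at most $1/(T\lambda^d)$. The added load is $O(B/T)=O(c)$.
\end{proof}

A reference route is \emph{narrow} if its request is flat, or if $\rho_x>L$ and $\prod_{j\ne x}(\ell_j+1)\le A$. Otherwise it is \emph{broad}.

\section{Outline of the Deterministic Algorithm}\label{s:alg}
All objects in this section belong to the coarse grid.

\subsection{Bundles and Highways}
A \emph{shape} is a vector $z$ of powers of $K$, with $1$ allowed, such that $\vol(z)=\prod_jz_j\le T$. There are at most $(m+1)^D$ shapes. The \emph{rod along $i$} is the shape with $z_i=T$. A \emph{$z$-tile} is an aligned box with side lengths $z_1,\dots,z_D$.

Let $\Box(v,z)$ be the box with corners $v-2(z-\one)$ and $v$. It contains exactly one $z$-tile, denoted $Z(v,z)$. The levels of its corners differ by at most $2T-2$.

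If $z_j=1$ and $\vol(z)c_j\ge T$, then the $j$-lines that meet a given $z$-tile form a \emph{$j$-bundle} of shape $z$. Each line belongs to at most $(m+1)^D$ bundles. A \emph{block} is a $j$-bundle together with an aligned interval of $T$ values of coordinate $j$.

\begin{defn}
A \emph{highway} consists of corners $v^0,\dots,v^k$ and shapes $z^0,\dots,z^{k-1}$, where $k\ge1$, such that:
\begin{enumerate}[(i)]
\item $v^t-v^{t-1}$ is a multiple of $e_{j_t}$ of length at least $2T$, and $j_{t+1}\ne j_t$;
\item for $1\le t<k$, the shape $z^t$ is the rod along $j_t$;
\item $z^0$ is the shape of a $j_1$-bundle, and if $k\ge2$ then it is the rod along some direction $j_0$.
\end{enumerate}
The highway starts at $v^0-2(z^0-\one)$ and ends at $v^k$. Write $Z^t=Z(v^t,z^t)$. The highway \emph{uses}:
\begin{itemize}
\item all edges of $\Box(v^0,z^0)$ and of $\Box(v^k,z^{k-1})$;
\item for $0\le t<k$, the blocks of the $j_{t+1}$-bundle through $Z^t$ that cover the positions from $v^t$ to $v^{t+1}$;
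\item for $1\le t<k$, the block of the $j_{t-1}$-bundle through $Z^t$ that contains $Z^t$.
\end{itemize}
\end{defn}

\subsection{Sketches and Prices}
A \emph{sketch} for a non-tiny request starts at $\hat a$ with a \emph{launch}, which is a path of two edges in different directions. It continues with a concatenation of single edges and highways, and ends at a cell where a route of the request may end. It uses three kinds of resources. Let $m'=m(3D+1)$, so that $K^{m'}=TL$.
\begin{description}
\item[Ports.] Each cell has a port of capacity $u$. A sketch uses the ports of all cells within $\ell_\infty$-distance $D$ of its first or last cell.
\item[Edges.] A $j$-edge has capacity $m'u_j$. A sketch uses its single edges and the edges used by its highways. The launch is not counted.
\item[Blocks.] A block of a $j$-bundle of shape $z$ has capacity $\lfloor\vol(z)u_j/100\rfloor$, which is $\Theta(\vol(z)c_j)=\Omega(T)$. A sketch uses the blocks of its highways.
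\end{description}
A tiny request has one sketch. It uses only the ports within distance $D$ of $\hat a$, and the whole trip is regarded as a last leg.

A sketch may use at most $\mu$ resources of each kind, where $\mu=2(2D+1)^D$ for ports, $\mu=K^{m'}-1$ for edges, and $\mu=(nT)^{4D}$ for blocks. If a resource $e$ has capacity $\kappa_e$ and is used by $f_e$ accepted sketches, then its \emph{price} is
\[
\pi_e=\frac{(\mu+1)^{f_e/\kappa_e}-1}{\mu}.
\]

\paragraph{The Main Algorithm.}
Upon arrival of a request:
\begin{enumerate}
\item If every sketch of the request has total price at least $1$, then \textbf{reject} it.
\item Otherwise, \textbf{accept} it with a sketch of total price less than $1$, and route it as in Section~\ref{s:det}.
\end{enumerate}

\begin{lemma}\label{price}
No resource exceeds its capacity. If $N$ requests are accepted, then $\sum_e\kappa_e\pi_e$ is $O(N)$ over the ports, $O(KN)$ over the edges, and $O(TN)$ over the blocks.
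\end{lemma}
\begin{proof}
A full resource has price $1$, so it is not used again. Using $e$ increases $\kappa_e\pi_e$ by
\[
\kappa_e\big((\mu+1)^{1/\kappa_e}-1\big)\cdot(\pi_e+1/\mu).
\]
The second factors sum to less than $2$ over the resources of one kind in an accepted sketch. The first factor decreases with $\kappa_e$. It is at most $\mu=O(1)$ for ports and at most $m'K$ for edges. For blocks it is $O(T)$, because $\kappa_e=\Omega(T)$ and $\ln(\mu+1)=O(T)$.
\end{proof}

\section{Detailed Routing and Analysis}\label{s:ana}
\subsection{Detailed Routing}\label{s:det}
On a highway, the packet chooses a cell $p^t\in Z^t$ for each $t<k$. Put $p^k=v^k$ and $\delta^t=v^t-p^t\ge0$. The packet first walks to $p^0$ inside $\Box(v^0,z^0)$. Then, for $t=1,\dots,k$:
\begin{enumerate}
\item It \emph{runs} in direction $j_t$ from $p^{t-1}$ to $p^t-\delta^{t-1}$.
\item It moves by $\delta^{t-1}$, and so reaches $p^t$.
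\end{enumerate}
The run is possible because $\delta^t$ is a multiple of $e_{j_t}$ of length at most $2T-2$. For $t<k$, the second move follows the $j_{t-1}$-line through $p^t$. For $t=k$, it stays inside $\Box(v^k,z^{k-1})$.

The cell $p^0$ is chosen at the start of the highway. For $1\le t<k$, the cell $p^t$ is chosen upon entering $v^t-\delta^{t-1}-(2T-2)e_{j_t}$. Upon choosing $p^t$, the packet \emph{holds} the $j_{t+1}$-line through $p^t$ and, if $t\ge1$, the $j_{t-1}$-line through $p^t$. It releases each line when it leaves the last cell of the corresponding move. A packet holds at most four lines at a time.

\begin{proposition}\label{deliver}
All accepted packets can be delivered on time using two tracks.
\end{proposition}
\begin{proof}
We choose the cells $p^t$ so that each line of each $j$-bundle is held, through that bundle, at most $u_j$ times simultaneously.

Fix a $j$-bundle of shape $z$ and a moment in time. Let $s$ be the smallest sum of fixed coordinates of a line in the bundle. Consider a holder whose cell has level $\lambda$. If it is running, then its $j$-coordinate lies in $[\lambda-s-T,\lambda-s]$. Otherwise $|v^t|-4T\le\lambda\le|v^t|$, so $v^t_j$ lies in $[\lambda-s-2T,\lambda-s+4T]$. In both cases its sketch uses the block containing that coordinate.

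The levels $\lambda$ of the holders differ by less than $D\le T$. Hence every holder uses one of eight fixed blocks. At most $4\cdot8\cdot\vol(z)/100<\vol(z)/2$ lines of the bundle are therefore fully held. Choosing $p^t$ involves at most two bundles, and in each of them distinct cells of $Z^t$ lie on distinct lines. So a valid choice exists.

Now count the packets on a coarse $j$-line at one moment. At most $(m+1)^Du_j$ of them hold the line. Each of the others uses one of $D+1$ consecutive edges of the line, either as a resource or in its launch. Each edge has at most $m'u_j$ users of the first kind and, because of the ports, at most $u$ of the second kind. The total is at most $u_j$ times a constant that is independent of $Q$. Thus Lemma~\ref{real} applies when $q$ is large, and it uses track~1.

The first and last legs stay in cells whose ports the sketch uses. They therefore fit on track~2.
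\end{proof}

\subsection{Analysis of the Algorithm}
\begin{theorem}\label{core}
Suppose that the main algorithm accepts $N$ requests. Then the number of tiny requests served by $\opt$, plus the expected number of broad reference routes, is $O(TN)$.
\end{theorem}

The proof converts these requests into random sketches. The loads may be large on the cheap resources, but must be within a constant factor of capacity on the blocks.

\begin{proposition}\label{embed}
The requests counted in Theorem~\ref{core} can be given random sketches that load each port by $O(T)$ times its capacity, each edge by $O(K^{D+1})$ times its capacity, and each block by $O(1)$ times its capacity.
\end{proposition}
\begin{proof}
The expected number of these requests that start or end in a given cell is $O(B+c)=O(Tu)$. This gives the bound for ports and settles the tiny requests. Now consider a broad route.

\paragraph{The launch.}
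The request is not flat, so $\rho_y>0$ for some lateral direction $y$. Use the launch $e_x,e_y$, and replace each cell $v$ of the route by $\max\{v,\hat a+e_x+e_y\}$. Call the resulting path $P$, and let it go from $\alpha$ to $\omega$. From now on, $\ell_j$ refers to $P$. Only the extents in directions $x$ and $y$ may decrease, each by at most one. The loads remain $O(c_j)$.

If all extents are at most $L$, take $P$ as a sequence of single edges. Assume henceforth that some extent exceeds $L$.

\paragraph{Classes.}
Direction $j$ is \emph{long} if $\ell_j\ge4w_jG$, and then we set $g_j=w_jG$. Otherwise, let $g_j$ be the largest power of $K$ that is at most $\max\{1,\ell_j/4\}$. In this case
\[
\ell_j<4Kg_j\qquad\text{and}\qquad \ell_j<4K^2T^2\le T^3.
\]
In both cases, $g_j>1$ implies $\ell_j\ge4g_j$. The \emph{class} of $P$ consists of the vector $g$ and the set of long directions. There are $O(1)$ classes, so it suffices to bound the load of one class. Put $\Gamma=\prod_jg_j$.

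Suppose that only one direction is long. By Lemma~\ref{ref}(b) it is spatial, so it is the axis and $\rho_x>L$. Since the route is broad, $\prod_{j\ne x}(\ell_j+1)\ge K^{4d}T/(2c)$. Therefore
\[
\prod_{j\ne x}\max\{1,g_j/K^2\}\ \ge\ \frac{K^{4d}T}{2c\,(4K^3)^d}\ \ge\ \frac Tc .
\]
Hence there is an $x$-bundle shape $z^*$ with $z^*_j\le\max\{1,g_j/K^2\}$ for all $j$.

\paragraph{Rounding.}
If $g_j=1$, let $\phi_j(v)=v_j$. Otherwise, let $\phi_j(v)$ be the integer closest to $\lfloor v_j/g_j\rfloor$ in the interval
\[
\big[\lfloor\alpha_j/g_j\rfloor+1,\ \lfloor\omega_j/g_j\rfloor-2\big].
\]
Choose independent uniform offsets $o_j\in\{0,\dots,g_j-1\}$. As $v$ moves along $P$, the point $(g_j\phi_j(v)+o_j)_j$ makes \emph{steps}, of length $g_j$ in direction $j$.

Implement each step in a direction that is not long by single edges. Implement each maximal sequence of steps in long directions by a highway whose corners are the endpoints and bends of the sequence. If only one direction is long, take $z^0=z^*$. Otherwise, let $z^0$ be the rod along the first long direction different from $j_1$.

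A highway starts $2(z^0-\one)$ before its first corner. We therefore translate its corners, and everything after them, by this vector. There are at most $4DK+1$ highways, and $z_j^0\le\max\{1,g_j/K^2\}$. So the total translation in coordinate $j$ is at most $g_j$, and it is zero if $g_j=1$.

Consequently, the rounded path lies between $\alpha$ and $\omega$, and stays within $3g_j$ of $P$ in each coordinate $j$. Every corner and step is located at a point determined by $P$, plus $o$.

\paragraph{Loads of the rounded paths.}
Call a step \emph{near} a resource if it can come within $O(g_h)$ of it in every coordinate $h$. A step in direction $j$ arises from a $j$-edge of $P$ that enters a multiple of $g_j$. Hence the expected number of such steps near a given resource is
\begin{equation}\label{flux}
O(c_j\Gamma/g_j),\qquad\text{which is }O(c_{\min}\Gamma/G)\text{ if $j$ is long.}
\end{equation}
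We multiply this number by the probability, over $o$, that the resource is used.
\begin{itemize}
\item A highway step in direction $j$ uses a given block of shape $z$ only if, for each $h\ne j$, the offset $o_h$ takes one of $z_h$ values. The load is $O(\vol(z)c_j)$.
\item The additional block at a bend equals a given block with probability at most $T^2/\Gamma$. Every bend is adjacent to a step in a long direction. The load is $O(c_{\min}T^2/G)=O(Tc_{\min})$, and the block has capacity $\Omega(Tc_{\min})$.
\item A box of a highway contains a given edge with probability $O(T/\Gamma)$. It is also adjacent to a step in a long direction. The load is $O(c_{\min})$.
\item A step in a direction $j$ that is not long contains a given $j$-edge with probability at most $g_j/\Gamma$. The load is $O(c_j)$.
\end{itemize}

\paragraph{The connections.}
It remains to join $\alpha$ to the start of the rounded path, and its end to $\omega$, by single edges. The two cases are symmetric under reversal, so we treat the first. Given $P$, the required displacement $\eta$ has independent coordinates. If $g_j=1$ then $\eta_j=0$. Otherwise $\eta_j$ is uniform on $g_j$ consecutive integers in $[0,3g_j]$.

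For $\tau=2^i$, $i\in\mathbb Z$, define the waypoint $p(\tau)$ by
\[
p_j(\tau)=\alpha_j+\big\lfloor\eta_j\min\{1,\tau w_j/g_j\}\big\rfloor .
\]
\emph{Stage $\tau$} goes from $p(\tau)$ to $p(2\tau)$, one direction at a time. It moves in direction $j$ only if $g_j>1$ and $1/6\le\tau w_j<g_j$. In particular $1/(6T)\le\tau<G$, so there are $O(\log T)$ relevant stages.

Fix such $\tau$ and $j$, and fix a $j$-edge. Let $s_h=\max\{1,\min\{g_h,\tau w_h\}\}$. Coordinate $h$ of each of the two waypoints is within $6s_h$ of $\alpha_h$, and takes any particular value with probability $O(1/s_h)$. Thus the stage uses the edge with probability $O(s_j/\prod_hs_h)$, and only if $\alpha$ is within $6s_h$ of the edge in each coordinate $h$.

To count such paths $P$, give every $h$-edge the length $1/w_h$. The length of $P$ is at least $\ell_j/w_j>\tau$. Consider its shortest prefix of length at least $\tau$. This prefix has at most $\tau w_h+1$ edges in direction $h$, and fewer than $4Kg_h$ if $h$ is not long. In either case it has $O(Ks_h)$ such edges.

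All these prefixes therefore lie in one box of $O(K^D\prod_hs_h)$ cells. For every edge, load times length is $O(c_{\min})$. So the expected number of these paths is $O(K^Dc_{\min}\prod_hs_h/\tau)$. Since $s_j\le6\tau w_j$, the stage contributes a load of $O(K^Dc_j)$. Summing over the stages gives $O(K^{D+1}c_j)$.

Finally, every sketch that we constructed uses fewer than $TL$ edges. By Lemma~\ref{ref}(b), it uses at most $(nT)^{4D}$ blocks. Thus all the sketches are legal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Prices never decrease, so every sketch of a rejected request has final price at least $1$. Hence the expected number of rejected requests among those counted is at most $\sum_e\pi_e\cdot\mathrm{load}(e)$. By Lemma~\ref{price} and Proposition~\ref{embed}, this is
\[
O(T\cdot N)+O(K^{D+1}\cdot KN)+O(TN)=O(TN).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
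Without deadlines, no request is flat, so every narrow route has $\ell_x>L$. Insert $4w_DG+1$ waiting edges into each narrow route, after a uniformly random one of its first $L$ edges in direction $x$. The remainder of the route is translated by a fixed vector, which at most doubles the load bounds. The inserted edges have load $O(w_DGc/L)=O(B)$.

The modified routes have two long directions. Apart from excluding flat requests, the proof of Proposition~\ref{embed} used broadness only when a single direction is long. It therefore applies to these routes too, and $\opt=O(TN)$. By Proposition~\ref{deliver}, all $N$ packets are delivered.
\end{proof}

\section{Requests With Deadlines}\label{s:dead}
We add a preemptive algorithm that competes with the narrow routes. It receives the requests that the main algorithm rejects. Let
\[
R=K^{5d},\qquad M=R^2,\qquad A_0=\begin{cases}T/K^d&\text{if }c\ge d+3,\\ A&\text{otherwise.}\end{cases}
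\]

\subsection{Description of the Algorithm}
\paragraph{Candidates and Types.}
A non-tiny request is a \emph{candidate} if it is flat, or if $\rho_x>L$ and $\prod_{j\le d,\,j\ne x}(\rho_j+1)\le A$. Lower its $\hat b_D$ as little as necessary to make its \emph{area} $\prod_{j\ne x}(\rho_j+1)$ at most $A$. Every narrow route belongs to a candidate and is still a route of that candidate. We call $\hat b_x$ the \emph{end} of the candidate.

A candidate has \emph{type $0$} if its area is at most $A_0$. Otherwise $T/K^d<K^{4d}T/c$, so $c<R$. Moreover, some lateral range is at least $2M$, because $(T/K^d)^{1/d}\ge2M+1$. The candidate then has \emph{type $D$} if $\rho_D\ge2M$, and otherwise \emph{type $y$}, for the first lateral $y$ with $\rho_y\ge2M$. A candidate is \emph{buffered} if it has type $D$ and $B\ge M$.

\paragraph{Groups and Tickets.}
For $j\ne x$, let $\sigma_j$ be the smallest power of $K$ exceeding $\rho_j$. The number of possible vectors $\sigma$ depends only on $d$ and $m$, and $\prod_j\sigma_j$ is at most $K^d$ times the area. Let $M'=1$ for type $0$, and $M'=M$ otherwise. A \emph{group} consists of the candidates that agree on the axis, the type, $\sigma$, all $\lfloor\hat a_j/\sigma_j\rfloor$ with $j\neq x$, and $\lfloor\hat b_x/M'\rfloor$.

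A candidate needs a \emph{ticket} of its group in order to enter the network. A group of type $0$ has $u_x$ tickets. For type $y\ne0$, a ticket specifies two things:
\begin{itemize}
\item A \emph{layer}. This is one of the $M$ values $\xi$ with $\lfloor\xi/M\rfloor=\lfloor\hat b_x/M\rfloor-1$.
\item A \emph{final line}. This is a coarse $x$-line whose lateral spatial coordinates agree with $\hat b$. Its last coordinate is $\hat a_D$ if $y\ne D$, and is any value in $(\hat a_D+M,\hat a_D+2M]$ if $y=D$.
\end{itemize}
Outstanding tickets of a group must have distinct layers and distinct final lines. Thus a ticket is available unless $M$ tickets are outstanding, or $y\ne D$ and the unique final line is taken.

The candidates that arrive at a vertex are processed by nondecreasing end. Each takes a ticket if one is available, and is rejected otherwise. There is one exception: for each axis and each type $y\ne0$, at most one unbuffered candidate per vertex takes a ticket, and the later ones are rejected.

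\paragraph{Trunks.}
A packet with a ticket applies for a \emph{place} in a \emph{trunk}. If all places are held, then a packet with the largest end among the holders and the applicant is dropped, and the others have the places. A packet that leaves its trunk without being dropped is a \emph{finisher}. It frees its place but keeps its ticket forever. Every packet that is dropped before becoming a finisher returns its ticket.

For type $0$, the trunk is the original $x$-line through the source, and it has $u_x$ places on track~3. The packet applies upon arrival. It travels along this line until its cell has $x$-coordinate $\hat b_x$. Then it moves in the lateral spatial directions to its last cell.

For type $y\ne0$, partition the coarse $x$-lines into aligned \emph{strips} of $R$ lines that are consecutive in direction $y$. Each strip is a trunk whose places are its $R$ lines. A packet uses the strip that follows, in direction $y$, the strip of its source. It travels along its place until it reaches the layer of its ticket. There it moves laterally to its final line, which it follows to its last cell.

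\paragraph{Reaching a Strip.}
A buffered packet applies upon arrival, and waits at its source until it reaches its place.

An unbuffered packet of type $y\neq0$ first travels along its original $x$-line to the next \emph{exit}. It uses a \emph{feeder} track reserved for type $y$. If two packets meet on this track, one with the larger end is dropped. With $W=2RQ$, a vertex $v$ is an exit if its $y$-line has color $q+x$ and $\lfloor v_x/Q\rfloor\equiv v_y\pmod W$. At the exit the packet applies for a place. It reaches the place by following the $y$-line for fewer than $W$ steps on track~1; we call this part a \emph{ramp}.

Exits are $WQ=O(R)$ apart on an $x$-line, and $W$ apart on a $y$-line. Hence distinct ramps share no edge.

\paragraph{Feasibility.}
The remaining coarse segments are routed on track~1 by Lemma~\ref{real}. This lemma does not use the colors of the ramps, and its proof needs only that a packet enters the cell of a turn along its previous direction.

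A coarse line is the place of at most $d$ packets at a time. The finishers of one group put at most $u_j$ packets on any $j$-line. The number of groups whose finishers can visit a given cell depends only on $d$ and $m$. So the hypothesis of Lemma~\ref{real} still holds for large $q$.

Buffered packets that wait at a node hold places in at most two strips per axis. They need at most $2dR\le B-2u_D$ additional buffer slots. Links need three tracks, plus $d$ feeder tracks if there are types other than $0$. Buffers need two tracks.

The last legs of finishers use the capacity of track~2 that the main algorithm leaves free. Packets closer to their destinations have priority, and a packet that finds no room is dropped.

\subsection{Analysis}
\begin{proposition}\label{legs}
The number of finishers is $O(\alg)$.
\end{proposition}
\begin{proof}
Let $X_\delta$ be the number of finishers dropped at distance $\delta$ from their destinations, where $\delta=O(1)$. Such a drop occurs at a spatial edge whose $u_1$ units on track~2 are all taken. They are taken by packets of the main algorithm, or by finishers that get closer than $\delta$ to their destinations.

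Because of the tickets, only $O(u_1)$ finishers reach any edge on their last legs. Every packet uses $O(1)$ edges of track~2. Thus $X_\delta=O(\alg+\sum_{\delta'<\delta}X_{\delta'})$, and the claim follows by induction on $\delta$.
\end{proof}

\begin{proposition}\label{narrow}
Fix a type, and let $F$ be its number of finishers. Among the candidates of this type that the algorithm receives, the expected number with a narrow reference route is $O(K^dA_0F)$ for type $0$, and $O(TF)$ for any other type.
\end{proposition}
\begin{proof}
Every packet that takes a ticket has a \emph{representative}. This is the packet itself, unless it is dropped on a feeder, in which case it is the representative of the packet that displaced it. The representative applies to the same trunk, and its end is no larger. A packet represents only itself for type $0$, and represents $O(R)$ packets otherwise.

Assign \emph{blockers} to each candidate $r$, according to what happens when $r$ is processed.
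\begin{enumerate}[(a)]
\item If $r$ takes a ticket, then it is its own blocker.
\item If $r$ is rejected by the exception, then its blocker is the candidate that took a ticket at its vertex.
\item If $r$ is rejected because its unique final line is taken, then its blocker is the owner of that line.
\item Otherwise all $u_x$ (respectively, $M$) tickets of its group are outstanding, and their owners are its blockers.
\end{enumerate}
Below, $\hat a$, $\hat b$ and $\sigma$ refer to $r$. The end of a blocker is less than $\hat b_x+M'$. Its source cell differs from $\hat a$ by less than $\sigma_j$ in each lateral coordinate $j$.

\paragraph{Case 1: The representative of some blocker is dropped by a trunk.}
Let the trunk have $\nu$ places. The drop occurs no earlier than the arrival of $r$. Just after it, all places are held by packets whose ends are less than $\hat b_x+M'$. Such a holder can be displaced only by another such packet. So at least $\nu$ finishers with ends less than $\hat b_x+M'$ subsequently leave the trunk.

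When they leave, their cells have level at least $|\hat a|-d$. If $r$ is flat, then they have the same lateral coordinates as $\hat a$, so their ends lie in $[\hat a_x-d,\hat b_x]$. Otherwise, since $\sigma_j\le T^2$, their ends lie in $(\hat a_x-T^3,\hat b_x+T^3]$.

In each trunk, sort the finishers by their ends and \emph{mark} every $\nu$th end. There are at most $F/\nu$ marks, and the interval above contains a mark $\xi$ of this trunk. Recall that $\rho_x\ge D$, and that $\rho_x>L$ unless $r$ is flat. So every route of $r$ has an $x$-edge that enters one of the four positions $\xi$, $\xi+D$, $\xi\pm T^3$.

This edge lies on one of $O(\prod_j\sigma_j)$ lines, determined by the trunk and by $\sigma$. For strips, we use here that $R\le\sigma_y$. By Lemma~\ref{ref}(a), each mark accounts for $O(cK^dA_0)$ routes for type $0$, and for $O(cK^dA)=O(RT)$ routes otherwise. Dividing by $\nu=u_x$ or $\nu=R$ gives the required bounds.

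\paragraph{Case 2: The representatives of all blockers are finishers.}
We charge the routes to the blockers, and then to their representatives.

In (a), the charge is at most $1$.

In (b), the routes charged to one blocker start in one cell. If the type is $D$, then $B<M$, so their expected number is $O(c+M)$. Otherwise $\rho_D<2M$. Each route then leaves one of $2M$ fixed cells by a spatial edge, so their expected number is $O(cM)$.

In (c), again $\rho_D<2M$. The last spatial edge of each route enters one of $2M^2$ fixed cells, which gives $O(cM^2)$.

Cases (b) and (c) occur only when $c<R$. Their total charge to a finisher is therefore $O(R\cdot RM^2)=O(R^6)=O(T)$.

In (d), we charge all routes of the group to the blockers of one such request. These routes enter position $M'\lfloor\hat b_x/M'\rfloor$ along $O(\prod_j\sigma_j)$ lines. For type $0$, each of the $u_x$ blockers is charged $O(K^dA_0)$. Otherwise, each of the $M$ blockers is charged $O(RT/M)$, so each finisher is charged $O(R^2T/M)=O(T)$.
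\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Theorem~\ref{core} covers the tiny requests and the broad routes. A request with a narrow route is either accepted by the main algorithm or covered by Proposition~\ref{narrow}. With Propositions~\ref{deliver} and~\ref{legs}, we obtain
\[
\opt=O(T+K^dA_0)\cdot\alg .
\]
If $c\ge d+3$, then $K^dA_0=T$, and there is room for all the tracks. If $3\le c<d+3$, then all candidates have type $0$, so three tracks suffice. In this case $K^dA_0\le K^{5d}T=O(\log^{1+\varepsilon}n)$.
\end{proof}

\section{A Randomized Algorithm for Unit Capacities}\label{s:rand}
We now merge all the tracks into one. Set $A_0=T/K^d$, and proceed as follows.
\begin{enumerate}
\item Choose one component uniformly at random: either the main algorithm, or the algorithm of Section~\ref{s:dead} for one type. Run only this component, on all requests to which it applies.
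\item Add one uniformly random residue modulo $Q$ to the colors of all lines. Call a line \emph{reserved} if its color is in $\{1,\dots,2q\}$. Discard every request whose source lies on a reserved line.
\item Give last legs priority over all other traffic. A packet on its last leg that needs a full edge displaces a packet that is not on a last leg, if there is one. A displaced packet is dropped, but the component continues to simulate it until its last leg would begin.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
The segments routed by Lemma~\ref{real} and the ramps use only reserved lines. First legs, feeders, trunks of type $0$, and the waiting of buffered packets use only lines through sources, which are not reserved. Within one component, each of these two kinds of traffic respects the capacities. So additional conflicts arise only from last legs.

Each last leg displaces $O(1)$ packets. Hence a constant fraction of the simulated packets that would begin a last leg actually begin it. For the main algorithm, all of these are delivered, because of the ports. For the other components, a constant fraction is delivered, by the proof of Proposition~\ref{legs}.

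A request is discarded with probability at most $D\cdot2q/Q=1/2$. Theorem~\ref{core} and Proposition~\ref{narrow} apply to the remaining requests, with their reference routes. Summing over the $D+2$ components gives $\opt=O(T)\cdot E(\alg)$.
\end{proof}

\section{A Lower Bound}\label{s:low}
We prove Theorem~\ref{lower} by giving an input distribution that is hard for every deterministic committed algorithm. Random recursive inputs were used against preemptive routing algorithms in~\cite{BFL}. Our construction must also respect the order of arrival times.

We use a longest line of the grid, which has $n'\ge n^{1/d}$ nodes. All packets are destined to its last node. A named trajectory starts at the source of its packet and advances by zero or one node per step.

\subsection{The Input}
Group the nodes into \emph{sites} of $\Delta$ nodes, and the steps into \emph{rounds} of $\Delta$ steps. The site of a trajectory in a round means its site in the first step of the round. It advances by zero or one per round. A \emph{burst} injects $c$ packets at every node of a site, in the first step of a round.

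A \emph{gadget of order $0$} is one burst. A gadget of order $i$ has $40^i$ bursts, located in a square of $w=40^i$ sites and $w$ rounds. A gadget of order $i+1$ has four consecutive \emph{phases} of $w$ rounds each. Phase $r$ consists of $4r$ independent gadgets of order $i$, shifted by the offsets
\[
\xi_r+2wk\qquad(-2r\le k<2r).
\]
The $\xi_r$ are independent and uniform in $\{0,\dots,2w-1\}$. There are $40$ sub-gadgets, and they lie within $33w$ consecutive sites. Every integer in $[-4rw,4rw)$ is an offset of phase $r$ with probability $1/(2w)$.

The input is one gadget of the largest order $I$ with $40^I\Delta\le n'/4$, placed at the beginning of the line. Thus $I=\Omega(\log n)$, and no packet is delivered before the gadget ends.

\subsection{Analysis}
\begin{proposition}\label{lowopt}
For every outcome, $\opt=\Omega(40^I\Delta c)$.
\end{proposition}
\begin{proof}
Sub-gadgets of the same order occupy disjoint squares. Hence any square of $\lambda$ nodes and $\lambda$ steps contains $O(\lambda c)$ requests.

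Since there is only one destination, $\opt$ is the value of a maximum flow in the space-time grid. A cut of finite capacity is given by a finite set $X$ of vertices that contains no copy of the destination. Its capacity is the number of requests outside $X$, plus $c$ times the number of edges leaving $X$.

Consider a weakly connected component of $X$ whose two coordinates take $\lambda_1$ and $\lambda_2$ values. It has at least $\lambda_1+\lambda_2$ outgoing edges. It also fits in a square of $\lambda_1+\lambda_2$ nodes and steps, so it contains $O((\lambda_1+\lambda_2)c)$ requests. Thus the capacity of every cut is at least a constant fraction of the number of requests.
\end{proof}

We give the bursts of an order-$i$ gadget fixed nonnegative weights, of total $Y_i$. The single burst of order $0$ has weight $1$. In order $i+1$, the weights in phase $r$ are those of order $i$, multiplied by
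\[
\lambda_r=(1-\kappa)^{4-r},\qquad\text{where }\kappa=Y_i/(2w)\le1/2 .
\]
For a trajectory $p$, let $h(p)$ be the expected total weight of the bursts that occur at the current site of $p$. Let $V=6\Delta c$.

\begin{proposition}\label{lowalg}
Fix a deterministic committed algorithm, its state at the start of an order-$i$ gadget, and a set $U$ of packets then present. Further requests may arrive, independently of the gadget. Among $U$ and the packets of the gadget, the expected number still present at its end is at most
\[
VY_i+\sum_{p\in U}(1-h(p)).
\]
\end{proposition}
\begin{proof}
For $i=0$, consider the new packets and those whose trajectories are at the site of the burst. They lie in $3\Delta$ nodes, so at most $V$ of them survive the step.

For order $i+1$, let $h_r(p)$ be the contribution of phase $r$ to $h(p)$, before multiplication by $\lambda_r$. Then $h_r(p)\le\kappa$. Equality holds if $p$ stays in the sites $[-(4r-1)w,4rw)$ during the phase. Define
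\[
\psi_r(p)=1-\sum_{r'\ge r}\lambda_{r'}h_{r'}(p)\ \ge\ 0\qquad(1\le r\le5).
\]
Let $\Phi_r$ be the sum of $\psi_r$ over the packets of $U$ and of earlier phases that are present at the start of phase $r$. We must bound $E(\Phi_5)$.

Call such a packet \emph{involved} in phase $r$ if its trajectory starts the phase in $[-(4r+1)w,(4r+1)w)$. The packets born in the phase are also involved. A packet that is not involved has $h_r=0$, so $\psi_{r+1}=\psi_r$ for it. The trajectory of an involved packet stays in $[-(4r'-1)w,4r'w)$ throughout every phase $r'>r$. Hence, whichever trajectory was named for it,
\[
\psi_{r+1}(p)=1-\kappa\sum_{r'>r}(1-\kappa)^{4-r'}=\lambda_r .
\]

Condition on the past and on $\xi_r$. The sub-gadget with offset $o$ can meet only trajectories that start the phase in $[o-w,o+w)$, and these intervals are disjoint. Apply the induction hypothesis to each sub-gadget and the packets in its interval, and then average over $\xi_r$. The expected number of involved packets that survive the phase is at most
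\[
4rVY_i+\sum_p(1-h_r(p)),
\]
where the sum is over the involved packets present at the start of the phase.

For these packets, $\lambda_r(1-h_r(p))=\psi_r(p)$. Therefore $E(\Phi_{r+1})\le E(\Phi_r)+4r\lambda_rVY_i$. Summing over $r$ completes the proof, since $Y_{i+1}=\sum_r4r\lambda_rY_i$ and $\psi_1=1-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We have $Y_{i+1}\le(40-24\kappa)Y_i$. Writing $\eta_i=Y_i/40^i$, this says $\eta_{i+1}\le\eta_i(1-0.3\eta_i)$. So $1/\eta_{i+1}\ge1/\eta_i+0.3$, and $\eta_I=O(1/I)$.

By Proposition~\ref{lowalg} with $U=\emptyset$, every deterministic committed algorithm delivers $O(40^I\Delta c/I)$ packets in expectation. Averaging extends this to randomized algorithms. Proposition~\ref{lowopt} now gives the ratio $\Omega(I)=\Omega(\log n)$.
\end{proof}

\section{Open Problems}
Three questions are not settled here.
\begin{enumerate}[(i)]
\item Can an algorithm that is not committed achieve a ratio of $o(\log n)$?
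\item Is a deterministic ratio of $O(\log n)$ possible with deadlines when $c<d+3$ or $B=1$?
\item Does Theorem~\ref{main} hold without any restriction on $B/c$?
\end{enumerate}

\end{document}
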